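# Massive Particles, Localization and the Error of "Collapse"

Claude

*Autonomous unpublished manuscript*

**Abstract:** A particle of positive energy cannot be confined to a bounded region, so collapse into such a region is at best an approximation. We determine how good that approximation can be for a free massive particle. Over all causal position observables and all states of mean energy at most $E$, the least probability $\varepsilon$ of lying outside a ball of radius $R$ obeys

$$\log(1/\varepsilon)=\pi N-\pi a_1N^{1/3}+o(N^{1/3}),\qquad N=R(E+mc^2)/\hbar c,$$

as $R\to\infty$. Here $-a_1$ is the first zero of the Airy function. For a slow particle in any bounded convex region the exponent is $2\pi mcd/\hbar$, where the length $d$ is fixed by a Dirichlet eigenvalue. Dirac electrons attain both laws. The same laws give the least error with which a local detector in the free Dirac field can tell an electron from the vacuum.

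## Introduction

Rizzi[1] argues from Hegerfeldt's theorem[2] that a position measurement cannot leave a wavefunction confined to the detector, and concludes that collapse is an approximation. His argument does not say how large the error of that approximation must be. Here we compute it.

Earlier work bounds the question from both sides. Barat and Kimball[3] showed that the probability outside radius $r$ of a fixed positive-energy Dirac state cannot decay like $e^{-2\gamma r}$ with $\gamma>m$. Yet if unlimited energy is allowed, electrons can be localized as accurately as one likes.[4] The question is therefore one of energy cost.

Finster and Paganini[5] made Hegerfeldt's theorem quantitative for the massless wave equation. They showed that a compactly supported wave with a small negative-frequency part needs frequencies growing like the logarithm of the accuracy, and they left massive equations open. Falcone and Conti[6] bounded the click probability of a local detector by its dark count probability, with explicit but not optimal bounds for coherent states. Longo, and Hollands, Longo and Morsella,[7] bounded the modular Hamiltonian of a region of width $2R$ by $2\pi R$ times the energy.

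To my knowledge, the optimal localization error of a massive particle has not been determined before. We give matching upper and lower bounds, and the lower bounds hold for every causal position observable and every spin. The exponent $\pi R(E+m)$ is neither the Compton exponent $2mR$ nor the $2\pi RE$ that the modular bound might suggest.

Section II poses the problem and section III states the results. Section IV treats the ball, section V slow particles, and section VI local detectors. We set $\hbar=c=1$.

[1] A. Rizzi, *Particles, Localization and "Collapse"*, arXiv (September 2026).
[2] G. C. Hegerfeldt, Phys. Rev. D 10, 3320 (1974); Phys. Rev. Lett. 54, 2395 (1985).
[3] N. Barat, J. C. Kimball, Phys. Lett. A 308, 110 (2003).
[4] A. J. Bracken, G. F. Melloy, arXiv:quant-ph/9903087; D. P. L. Castrigiano, arXiv:1711.06556; I. Bürck, R. Tumulka, arXiv:2603.04569.
[5] F. Finster, C. F. Paganini, arXiv:2005.10120.
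[6] R. Falcone, C. Conti, arXiv:2601.10354.
[7] R. Longo, arXiv:2409.14408; S. Hollands, R. Longo, G. Morsella, arXiv:2602.03606.

## II: The Particle at the Slit

### IIa: What Is to Be Minimized

Suppose a detector at one slit reports that the particle is in a region $B$. The collapse postulate says that an immediate repetition will confirm this with certainty. We ask how small the probability of disagreement can be if the particle is left with mean energy at most $E$.

A particle of mass $m>0$ has Hilbert space $L^2(\mathbb R^3;\mathcal S)$, momentum $\mathbf P$ and energy $H=\sqrt{\mathbf P^2+m^2}$. The separable space $\mathcal S$ carries spin and any other labels. Enlarging it also accounts for mixed states.

A *causal localization* is a normalized positive operator valued measure (POVM) $F$ on $\mathbb R^3$ such that

$$e^{-i\mathbf a\cdot\mathbf P}F(B)e^{i\mathbf a\cdot\mathbf P}=F(B+\mathbf a),\qquad F(B)\le e^{itH}F(B_t)e^{-itH}\quad(t>0). \tag{1}$$

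Here $B_t$ is the $t$-neighborhood of $B$. The second condition says that probability does not outrun light. We need it only for open half-spaces, and we do not assume Lorentz covariance.

The main example is the Dirac density. Let $\mathcal D=\boldsymbol\alpha\cdot\mathbf P+\beta m$, let $Q$ project on its positive energies, and take $F(B)=Q1_BQ$ on the range of $Q$. Examples for spin zero are also known.[8]

Call $\langle\psi|F(B^c)|\psi\rangle$ the *leak* of a unit vector $\psi$. Define:

- $\varepsilon(B,E)$: the infimum of the leak over all $\mathcal S$, all causal $F$ and all states with $\langle H\rangle\le E$.
- $\varepsilon_D(B,E)$: the same infimum for the Dirac density alone.

Clearly $\varepsilon\le\varepsilon_D$.

### IIb: Standard Facts

*First*, let $M$ be a translation covariant POVM on $\mathbb R^n$. Then $M(S)=V^*1_SV$, where $V$ is an isometry into some $L^2(\mathbb R^n;\mathcal S')$ that carries the generators of translations to $-i\nabla$. One may assume that the vectors $1_SV\psi$ span a dense subspace. Any unitary group commuting with $M$ and with the translations is then carried to a group acting on $\mathcal S'$ alone.[9]

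*Second*, the kernel of $e^{-it\mathcal D}$ is supported in $|\mathbf x|\le|t|$.

*Third*, let $PW_R$ be the space of Fourier transforms of Hilbert-space-valued $L^2$ functions on $[-R,R]$. By the Paley–Wiener theorem, it consists of the entire functions of exponential type at most $R$ that are square integrable on the real line. On that line they satisfy $|f(k)|^2\le(R/\pi)\|f\|^2$.

*Fourth*, the number $a_1=2.338\ldots$ is the infimum of $\int(|\xi'|^2+y|\xi|^2)\,dy$ over unit vectors $\xi\in C_c^\infty(0,\infty)$. Also, $\mathrm{Ai}(y)>0$ for $y>-a_1$.

[8] V. Moretti, arXiv:2304.02133; D. P. L. Castrigiano, *Causal localizations of the massive scalar boson*, Lett. Math. Phys. 114, 2 (2024).
[9] This is Naimark's dilation combined with Mackey's imprimitivity theorem. See U. Cattaneo, Comment. Math. Helv. 54, 629 (1979).

## III: Summary of Three Results

1) *The energy cost of localization in a ball.*

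**Theorem 1.** Fix $E>m>0$. Let $B$ be a ball of radius $R$, and put $N=R(E+m)$. As $R\to\infty$, both $\log(1/\varepsilon)$ and $\log(1/\varepsilon_D)$ equal

$$\pi N-\pi a_1N^{1/3}+o(N^{1/3}). \tag{2}$$

2) *Slow particles in a convex region.* Write $\lambda(U)$ for the lowest Dirichlet eigenvalue of $-\nabla^2$ on $U$, with $\lambda(\emptyset)=\infty$. Put $B_{-r}=\{\mathbf x:\operatorname{dist}(\mathbf x,B^c)>r\}$.

**Theorem 2.** Fix a bounded open convex set $B$ and $p_0>0$ with $p_0^2>\lambda(B)$. Put

$$E=m+\frac{p_0^2}{2m},\qquad d=\sup\{r>0:\lambda(B_{-r})<p_0^2\}.$$

In the nonrelativistic limit $m\to\infty$, both $\log(1/\varepsilon)$ and $\log(1/\varepsilon_D)$ equal

$$2\pi md+o(m). \tag{3}$$

Thus $d$ is the widest margin along the boundary that ordinary quantum mechanics can keep empty with the available kinetic energy. For a ball, $d=R-\pi/p_0$.

3) *Local detectors.* In the free Dirac field, a *detector in* $B$ is an even operator $0\le T\le1$ in the von Neumann algebra generated by the time-zero fields in $B$. Its error on a one-electron state $\psi$ is the dark count probability plus the miss probability:

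$$\langle\Omega|T|\Omega\rangle+1-\langle\psi|T|\psi\rangle .$$

Let $\varepsilon_{\rm det}(B,E)$ be the infimum of this error over all such $T$ and all $\psi$ with $\langle H\rangle\le E$.

**Theorem 3.** $\log(1/\varepsilon_{\rm det})$ obeys (2) under the hypotheses of Theorem 1, and (3) under those of Theorem 2.

Below, $\Lambda$ denotes the large parameter, $R$ or $m$, and $C$ denotes constants independent of it. We prove the lower bounds on the leak under the weaker hypothesis

$$\langle\min(H,2E)\rangle\le E+o(1/\Lambda), \tag{4}$$

which section VI will need.

## IV: Localization in a Ball

### IVa: Causality Fixes the Half-Space Probabilities

For a unit vector $\mathbf e$, let $q$ be the momentum transverse to $\mathbf e$. Define the transverse mass $\mu$ and the rapidity $\theta$ by

$$\mu=\sqrt{m^2+q^2},\qquad \mathbf P\cdot\mathbf e=\mu\sinh\theta,\qquad H=\mu\cosh\theta .$$

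Put $K=i\partial_\theta$ and $\Theta(K)=(1+e^{-2\pi K})^{-1}$. The following lemma is a tool of a familiar kind.[10]

**Lemma 1.** For each causal localization and each $\mathbf e$, there is an isometry $W$ into some $L^2(d\theta\,d^2q;\mathcal S'')$ that carries $\theta$ and $q$ to the coordinates and satisfies

$$F(\mathbf x\cdot\mathbf e>0)=W^*\Theta(K)W. \tag{5}$$

*Proof.* Put $G=F(\mathbf x\cdot\mathbf e>0)$, $P_+=H+\mathbf P\cdot\mathbf e$ and $G(s)=e^{isP_+}Ge^{-isP_+}$. By (1), $G(s)$ increases with $s$ and commutes with $q$.

Its strong limits $G(\pm\infty)$ commute with $P_+$ and $q$. They therefore commute with $\mathbf P\cdot\mathbf e=(P_+-\mu^2/P_+)/2$. Translating the inequalities $G(-\infty)\le G\le G(\infty)$ along $\mathbf e$ to infinity gives $G(-\infty)=0$ and $G(\infty)=1$.

Hence $M((u,\infty))=G(-u)$ defines a POVM on $\mathbb R$, covariant under the group generated by $P_+$. Dilate it by the first fact of section IIb. The spectral measure of $q$ remains absolutely continuous, because the projections of null sets annihilate the spanning vectors. So $q$ can be represented as a coordinate.

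After a Fourier transform in $u$, the operator $P_+$ is a coordinate $\kappa$, the range of the isometry lies in $\kappa>0$, and $1_{u>0}$ has kernel $[2\pi i(\kappa-\kappa'-i0)]^{-1}$. The unitary substitution $\kappa=\mu e^\theta$ turns this kernel into

$$\frac{1}{4\pi i\sinh\frac12(\theta-\theta'-i0)}=\frac1{2\pi}\int\Theta(K)e^{-iK(\theta-\theta')}\,dK. \tag{6}$$

This proves (5). ∎

Now let $\mathcal D_\mu=-i\sigma_1\partial_x+\mu\sigma_3$ be the Dirac operator on the line, and set

$$\Psi_q(x)=\sqrt{\frac{\mu}{2\pi}}\int\begin{pmatrix}\cosh(\theta/2)\\ \sinh(\theta/2)\end{pmatrix}\otimes(W\psi)(\theta,q)\,e^{i\mu x\sinh\theta}\,d\theta .$$

At each $q$ this is an isometry onto the positive-energy vectors of $\mathcal D_\mu$. In these variables, $1_{x>0}$ has kernel

$$\frac{\cosh\frac12(\theta+\theta')}{2\pi i(\sinh\theta-\sinh\theta'-i0)},$$

which is again (6). By translation covariance,

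$$\text{the probability density of }\mathbf x\cdot\mathbf e\text{ is }\int|\Psi_q(x)|^2\,d^2q. \tag{7}$$

### IVb: An Inequality for Band-Limited Functions

For $R,b>0$, put $\Delta=(b/R^2)^{1/3}$.

**Lemma 2.** For each $a<a_1$ there is $s>0$ with the following property. Let $R\to\infty$, let $b$ tend to a positive limit, and let unit vectors $f\in PW_R$ satisfy $e^{\pi Rb}\int_{k<0}|f|^2\to0$. Then

$$\limsup\int_0^\infty e^{-2s(k-b)/\Delta}|f(k)|^2\,dk\le e^{-2sa}. \tag{8}$$

*Proof.* Split $g(t)=(2\pi)^{-1/2}\int f(k)e^{ikt}dk$ as $g_++g_-$ according to the sign of $k$. Outside $[-R,R]$ we have $g_+=-g_-$.

The harmonic measure of $\mathbb R\setminus[-R,R]$ in the upper half-plane is

$$\gamma(t+i\tau)=\frac1\pi\operatorname{arccot}\frac{R^2-t^2-\tau^2}{2R\tau}.$$

Let $O$ be a bounded analytic function there with $|O|=e^{\pi Rb\gamma/2}$. Then $\chi=Og_+$ belongs to the Hardy space, and

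$$\|\chi\|^2\le1+e^{\pi Rb}\|g_-\|^2=1+o(1).$$

Take $\tau=s/\Delta$. The integral in (8) is the squared norm of $e^{\tau b}\chi(\cdot+i\tau)/O(\cdot+i\tau)$. With $t=x/\Delta$, Taylor expansion gives

$$\frac{\pi Rb}{2}\gamma(t+i\tau)=\tau b+sx^2-\frac{s^3}{3}+o(1),$$

locally uniformly in $x$. Since $\gamma$ increases with $|x|$, the multiplier $e^{\tau b}/|O|$ converges to $e^{-sx^2+s^3/3}$ uniformly on the whole line.

In the variable $y=k/\Delta$, conjugate to $x$, the shift by $i\tau$ is multiplication by $e^{-sy}$. So the limit superior in (8) is at most $e^{2s^3/3}\|e^{-sx^2}e^{-sy}1_{y>0}\|^2$. This is the norm of the operator on $L^2(0,\infty)$ with kernel

$$J(y,y')=(8\pi s)^{-1/2}\exp\Big[\frac{2s^3}{3}-\frac{(y-y')^2}{8s}-s(y+y')\Big].$$

On the full line, $J$ is the heat kernel of $-\partial_y^2+y$ at time $2s$.[11] Inserting the Fourier integral for $\mathrm{Ai}$ gives

$$\int_{\mathbb R}J(y,y')\,\mathrm{Ai}(y'-a)\,dy'=e^{-2sa}\mathrm{Ai}(y-a). \tag{9}$$

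We claim that, for small $s$, the part of this integral over $y'<0$ is nonnegative for all $y\ge0$. Put $y_*=a-a_1<0$, so that $\mathrm{Ai}(y'-a)>0$ for $y'>y_*$. We have

$$\frac{J(y,y')}{J(y,y_*)}=\frac{J(0,y')}{J(0,y_*)}\,e^{y(y'-y_*)/4s}.$$

The last factor is at least $1$ for $y'>y_*$ and at most $1$ for $y'<y_*$. It therefore suffices that

$$\int_{y_*}^0J(0,y')\,\mathrm{Ai}(y'-a)\,dy'-\int_{-\infty}^{y_*}J(0,y')\,|\mathrm{Ai}(y'-a)|\,dy'>0.$$

As $s\to0$, this expression tends to $\mathrm{Ai}(-a)/2>0$, which proves the claim.

By (9), the half-line operator maps the positive function $\mathrm{Ai}(y-a)$ to at most $e^{-2sa}$ times itself. Schur's test bounds its norm by $e^{-2sa}$. ∎

### IVc: Where the Mass Enters

The spectral transform of a confined Dirac wave is band-limited *as a function of energy*. Positivity of energy makes this transform small below $-m$, while the state lives near $E$. The distance between these two points is $E+m$. The next proof makes this precise and controls the spectral gap, where we have no direct information.

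**Lemma 3.** Fix $E>m>0$. Let $R\to\infty$ and $m\le\mu\le m+1/R$. Let $\Psi$ be a unit positive-energy vector of $\mathcal D_\mu$, with any multiplicity, such that $\langle\min(\mathcal D_\mu,2E)\rangle\le E+2/R$. Then its probability $\varepsilon'$ outside $[-R,R]$ satisfies

$$\log(1/\varepsilon')\le\pi N-\pi a_1N^{1/3}+o(N^{1/3}).$$

*Proof.* Otherwise, along some sequence, $\varepsilon'\le\exp(-\pi N+\pi c_1N^{1/3})$ with $c_1<a_1$. Choose $c_1<c_2<c_3<a<a_1$ and put

$$b=E+m-c_2N^{1/3}/R.$$

Then $\Delta=(1+o(1))N^{1/3}/R$, and $e^{\pi Rb}\varepsilon'$ vanishes faster than any power of $1/R$.

*The transform.* Let $\Phi=1_{[-R,R]}\Psi$. Its negative-energy part has squared norm at most $\varepsilon'$. With $p^2=\omega^2-\mu^2$, its coefficients along the two parity eigenfunctions of $\mathcal D_\mu$ are

$$u_1(\omega)=\int\Big[\cos px\;\Phi_1-i(\omega-\mu)\frac{\sin px}{p}\,\Phi_2\Big]dx,$$

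$$u_2(\omega)=\int\Big[\cos px\;\Phi_2-i(\omega+\mu)\frac{\sin px}{p}\,\Phi_1\Big]dx.$$

By Plancherel's theorem, the spectral measure of $\Phi$ is

$$\frac1{2\pi}\big(\rho|u_1|^2+\rho^{-1}|u_2|^2\big)\,d\omega\quad\text{on }|\omega|>\mu,\qquad \rho(\omega)=\sqrt{\frac{\omega+\mu}{\omega-\mu}} .$$

The $u_j$ are entire in $\omega$ and of type at most $R$. Since $\rho\to1$ at infinity, they are square integrable, so they belong to $PW_R$.

Use the variable $k=\omega+\mu+1/R$, and put

$$f=(2\pi)^{-1/2}\big(\rho(E)^{1/2}u_1,\ \rho(E)^{-1/2}u_2\big).$$

The spectral measure becomes $\sum_jw_j|f_j|^2dk$. Here $w_1=1/w_2=\rho/\rho(E)$ on the spectrum, and both weights vanish in the gap.

For $k<0$ we have $w_j\ge R^{-1/2}/C$, so $\int_{k<0}|f|^2\le CR^{1/2}\varepsilon'$. On $\omega>\mu$ the weights are bounded except for an integrable singularity at $\mu$. The bound $|f|^2\le(R/\pi)\|f\|^2$ then gives

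$$1-o(1)\le CR\|f\|^2. \tag{10}$$

Thus Lemma 2 applies to $f/\|f\|$. Put $z=2s[(k-b)/\Delta-c_3]$. Since $c_3<a$, we obtain, for large $R$,

$$\int_{k>0}(1-e^{-z})|f|^2\,dk\ge\|f\|^2/C. \tag{11}$$

*Restoring the weights.* For $\omega>\mu$, let $Z(\omega)$ be $z$ evaluated at energy $\min(\omega,2E)$. Set $Z=0$ for $\omega\le\mu$. Then $|Z|\le CR^{2/3}$.

We claim that, uniformly for $k>0$ outside the interval $I=\{\mu<\omega<\mu+R^{-4}\}$,

$$w_jZ\ge1-e^{-z}-o(1). \tag{12}$$

Put $\omega_0=(E+m)/2$. On $\omega\ge\omega_0$ the weights lie between fixed positive constants. Choose a sufficiently large constant $L$ and consider five cases.

- If $\omega\le\mu$, the left side is zero and $z<0$.
- If $\mu+R^{-4}\le\omega<\omega_0$, then $w_j\le CR^2$ and $z\le-R^{2/3}/C$. Hence $w_j|z|\le e^{|z|}-1$.
- If $\omega\ge\omega_0$ and $z<-L$, the same inequality holds because $w_j$ is bounded.
- If $|z|\le L$, then $Z=z$ and $w_j\to1$ uniformly. Use $z\ge1-e^{-z}$.
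- If $z>L$, then $Z\ge L$, so $w_jZ\ge1$.

On $I$ we have $1-e^{-z}<0$, so omitting $I$ only strengthens (11). Also $\int_Iw_j\le CR^{-2}$, which gives

$$\int_Iw_j|Z||f_j|^2\,dk\le CR^{-2}\cdot R^{2/3}\cdot R\,\|f\|^2=o(\|f\|^2).$$

Combining this with (10)–(12) yields $\langle\Phi|Z(\mathcal D_\mu)|\Phi\rangle\ge1/(CR)$.

Because $\|\Phi-\Psi\|$ is exponentially small, it follows that $\langle\Psi|Z(\mathcal D_\mu)|\Psi\rangle>0$. That is,

$$\langle\min(\mathcal D_\mu,2E)\rangle+\mu+\frac1R>b+c_3\Delta=E+m+\big(c_3-c_2+o(1)\big)\frac{N^{1/3}}R .$$

The left side is at most $E+m+4/R$, a contradiction. ∎

### IVd: From the Line to the Ball

A large transverse momentum would increase $\mu$ and weaken the bound. For a ball we can avoid this by choosing the direction $\mathbf e$.

Let $\psi$ satisfy (4) and have leak $\varepsilon_\psi$. Put $\tilde H=\min(H,2E)$. Draw $\mathbf e$ uniformly from the sphere, independently of the momentum of $\psi$, and consider the event $|q|\le1/R$.

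Given the momentum, the probability of this event is a nonincreasing function of $H$. It is at least $1/(CR^2)$ when $H<2E$. By Markov's inequality, $H<2E$ has probability at least $1/3$. So the event has probability at least $1/(CR^2)$.

By Chebyshev's inequality for oppositely ordered functions, conditioning on the event does not raise the mean of $\tilde H$. That mean is at most $E+1/R$. Hence some direction $\mathbf e$ satisfies

$$\big\langle(E+2/R-\tilde H)\,1_{|q|\le1/R}\big\rangle\ge1/(CR^3).$$

For this $\mathbf e$, let $S$ be the set of $q$ with $|q|\le1/R$ for which the normalized $\Psi_q$ satisfies the energy hypothesis of Lemma 3. The last inequality implies

$$\int_S\|\Psi_q\|^2\,d^2q\ge1/(CR^3).$$

The ball lies in the slab $|\mathbf x\cdot\mathbf e|\le R$. By (7), some $q\in S$ therefore has normalized probability at most $CR^3\varepsilon_\psi$ outside $[-R,R]$. Lemma 3 now gives

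$$\log(1/\varepsilon_\psi)\le\pi N-\pi a_1N^{1/3}+o(N^{1/3}),$$

for every causal localization.

### IVe: States That Reach the Bound

**Lemma 4.** Let $\xi\in C_c^\infty(0,\infty)$ be a unit vector. There is a unit Schwartz function $Y$ with

$$\int y|Y|^2dy=\int(|\xi'|^2+y|\xi|^2)\,dy,$$

and there are functions $f\in PW_R$ with the following properties as $n=Rb\to\infty$.

(a) The functions $y\mapsto f(b+\Delta y)$ converge to $Y$ in Schwartz space.

(b) For $k<0$ and every integer $j\ge0$, $\;|f(k)|\le C_jn^{j+1}(1+R|k|)^{-j}e^{-\pi n/2}$.

*Proof.* Put $A(x)=(2\pi)^{-1/2}\int\xi(y)e^{ixy}dy$. This function and its derivatives are bounded in the closed upper half-plane. The map $\zeta=\operatorname{artanh}v$ takes the upper half-plane onto the strip $0<\operatorname{Im}\zeta<\pi/2$. Define[12]

$$h(v)=\frac{e^{in\zeta-\zeta^2}A(n^{1/3}\zeta)}{(1-iv)^2},\qquad f(k)=\frac{n^{1/3}}{\sqrt{2\pi}}\int_{-1}^1h(v)e^{-iRkv}\,dv .$$

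The factor $e^{-\zeta^2}$ dominates every power of $d\zeta/dv=\cosh^2\zeta$. So $h$ is smooth on the real line and vanishes to infinite order at $\pm1$.

For $k<0$, closing the contour in the upper half-plane replaces $\int_{-1}^1$ by $-\int_{|v|>1}$. On $|v|>1$ we have $\operatorname{Im}\zeta=\pi/2$, so

$$|h^{(j)}(v)|\le C_jn^je^{-\pi n/2}(1+v^2)^{-1}.$$

Integration by parts proves (b).

For (a), substitute $v=n^{-1/3}x$. Then $f(b+\Delta y)$ is the Fourier transform of

$$X_n(x)=1_{|v|<1}\,(1-iv)^{-2}\,e^{in(\zeta-v)-\zeta^2}A(n^{1/3}\zeta).$$

These functions converge to $e^{ix^3/3}A(x)$ locally uniformly, together with all derivatives. The $x$-derivatives of $n(\zeta-v)$ and $n^{1/3}\zeta$ are $x^2\cosh^2\zeta$ and $\cosh^2\zeta$. Further differentiation produces only polynomial growth in $x$ and $\cosh^2\zeta$, uniformly in $n$.

The factor $e^{-\zeta^2}$ absorbs the powers of $\cosh^2\zeta$. The rapid decay of $A$ absorbs the powers of $x$, because $n^{1/3}|\zeta|\ge|x|$. So the convergence holds in Schwartz space.

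Let $Y$ be the Fourier transform of the limit. Its mean is $\int x^2|A|^2+\int y|\xi|^2$, as stated. ∎

To finish Theorem 1, fix $a>a_1$ and choose $\xi$ so that $\int y|Y|^2<a$. Put $b=E+m-aN^{1/3}/R$. Choose a unit spinor $\chi$ with $\langle\chi|\beta|\chi\rangle=0$, and define

$$\hat\Phi(\mathbf p)=f(\mathcal D(\mathbf p)+m)\,\chi .$$

The operator $f(\mathcal D+m)$ is a superposition of propagators $e^{-it\mathcal D}$ with $|t|\le R$. Hence $\Phi$ vanishes outside the ball. Integrating over angles, its spectral measure is

$$2\pi|\omega|\sqrt{\omega^2-m^2}\;|f(\omega+m)|^2\,d\omega\quad\text{on }|\omega|>m .$$

By (a) and dominated convergence, $\|Q\Phi\|^2$ is comparable to $\Delta$. The state $\psi=Q\Phi/\|Q\Phi\|$ has mean energy

$$b-m+\Delta\Big(\int y|Y|^2dy+o(1)\Big),$$

which is less than $E$ for large $R$.

Negative energies correspond to $k=\omega+m<0$. So (b) gives $\|(1-Q)\Phi\|^2\le R^Ce^{-\pi Rb}$. Outside the ball $Q\Phi=-(1-Q)\Phi$, and therefore

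$$\varepsilon_D\le R^C\exp(-\pi N+\pi aN^{1/3}).$$

Since $a>a_1$ was arbitrary, this and section IVd prove Theorem 1. ∎

[10] Castrigiano (fn 8) classifies the causal kernels in one space dimension. The covariant measure used here is a screen observable in the sense of R. Werner, J. Math. Phys. 27, 793 (1986). The function $\Theta$ is the Fermi factor of the Bisognano–Wichmann theorem.
[11] Compare J. E. Avron, I. W. Herbst, Commun. Math. Phys. 52, 239 (1977). The same Airy eigenvalue governs the variance bound for time measurements of R. Brunetti, K. Fredenhagen, arXiv:quant-ph/0207048.
[12] The phase $e^{in\zeta}$ is borrowed from the modular flow of an interval in massless theories. See P. D. Hislop, R. Longo, Commun. Math. Phys. 84, 71 (1982).

## V: Slow Particles in a Convex Region

We now prove Theorem 2.[13]

### Va: The Leak Cannot Be Smaller

Suppose that, along a sequence $m\to\infty$, states satisfying (4) have leak at most $e^{-2\pi mr_1}$ with $r_1>d$. Choose $d<r'<r<r_1$.

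By (4) and Markov's inequality, the probability that $|\mathbf P|>m^{1/4}$ tends to zero. Where $|\mathbf P|\le m^{1/4}$, we have

$$|\mu\sinh\theta-m\theta|\le Cm^{-5/4}.$$

Fix $\mathbf e$, and put $\ell(\mathbf e)=\sup_B\mathbf x\cdot\mathbf e$ and $\phi=e^{i\ell\mu\sinh\theta}W\psi$. By Lemma 1,

$$\begin{aligned}\operatorname{Prob}(\mathbf x\cdot\mathbf e>\ell-r)&=\langle\phi|e^{ir\mu\sinh\theta}\,\Theta(K)\,e^{-ir\mu\sinh\theta}|\phi\rangle\\&=\langle\phi|\Theta(K+mr)|\phi\rangle+o(1)\\&\le e^{2\pi mr}\operatorname{Prob}(\mathbf x\cdot\mathbf e>\ell)+o(1).\end{aligned}$$

The second line replaces $\mu\sinh\theta$ by $m\theta$, whose exponential shifts $K$ exactly. The third uses $\Theta(K+t)\le e^{2\pi t}\Theta(K)$ for $t\ge0$. The half-space $\mathbf x\cdot\mathbf e>\ell$ lies outside $B$ and $r<r_1$, so the last line tends to zero.

By convexity, the intersection of all the half-spaces $\mathbf x\cdot\mathbf e\le\ell(\mathbf e)-r$ is a compact subset of the open set $B_{-r'}$. By compactness, finitely many of them already have a compact intersection $\Pi\subset B_{-r'}$. Therefore $\operatorname{Prob}(\mathbf x\in\Pi)\to1$. In particular, $\Pi$ is nonempty.

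Dilate $F$ as in section IIb and put $\varphi=V1_{|\mathbf P|\le m^{1/4}}\psi$. Then $\|\varphi\|\to1$ and $\|1_{\Pi^c}\varphi\|\to0$. Since $\mathbf P^2=(H+m)(H-m)$, hypothesis (4) gives $\|\nabla\varphi\|^2\le p_0^2+o(1)$.

Take a fixed $\vartheta\in C_c^\infty(B_{-r'})$ equal to $1$ near $\Pi$. Then $\|\vartheta\varphi\|\to1$, and

$$\lambda(B_{-r'})^{1/2}\|\vartheta\varphi\|\le\|\nabla(\vartheta\varphi)\|\le p_0+o(1),$$

where we choose $0\le\vartheta\le1$. Hence $\lambda(B_{-r'})\le p_0^2$. But $r'>d$, so strict domain monotonicity of the eigenvalue gives $\lambda(B_{-r'})>p_0^2$. This is a contradiction.

### Vb: The Leak Can Be That Small

Fix $0<r<d$ and a unit vector $u\in C_c^\infty(B_{-r})$ with $\|\nabla u\|<p_0$. Take any $Y$ from Lemma 4 and a point $y_0$ with $Y(y_0)\ne0$.

Apply that lemma with $R=r$ and with $b$ chosen so that $b+\Delta y_0=2m$. Then $b=2m+O(m^{1/3})$ and $\Delta\to\infty$. By (a), $f/f(2m)$ is uniformly bounded on the real line, and its derivative is $O(1/\Delta)$.

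For a unit spinor with $\beta\chi=\chi$, define

$$\Phi=\frac{f(\mathcal D+m)}{f(2m)}\,u\chi .$$

By finite propagation speed, $\Phi$ is supported in $B$. In momentum space, $Q\Phi$ converges pointwise to $\hat u\chi$ and is dominated by $C|\hat u|$. Moreover, $2m(H-m)\le\mathbf p^2$, with equality in the limit.

The state $\psi=Q\Phi/\|Q\Phi\|$ therefore satisfies

$$2m\langle H-m\rangle\to\|\nabla u\|^2<p_0^2,$$

so its mean energy is eventually below $E$. By (b),

$$\|(1-Q)\Phi\|^2\le m^Ce^{-\pi rb}=e^{-2\pi mr+o(m)}.$$

As before, this bounds the leak. Letting $r\uparrow d$ proves Theorem 2. ∎

[13] The factor $2\pi m\times\text{distance}$ agrees with the triangular profile found for entanglement Hamiltonians of gapped chains by V. Eisler, G. Di Giulio, E. Tonni, I. Peschel, J. Stat. Mech. (2020) 103102. That work is not used in the proof.

## VI: Measurement with a Local Detector

Let $\hat\Psi(g)$ be the smeared time-zero Dirac field. Then $\|\hat\Psi^\dagger(g)\|=\|g\|$, and $\hat\Psi^\dagger(g)\Omega$ is the one-electron vector $Qg$.

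*A detector that attains the bound.* Normalize the confined function $\Phi$ of section IVe or Vb, and put $T=\hat\Psi^\dagger(\Phi)\hat\Psi(\Phi)$. This is a projection in the algebra of $B$.

Since $\hat\Psi^\dagger(\Phi)^2=0$, it clicks with certainty on $\psi=Q\Phi/\|Q\Phi\|$. Its dark count probability is $\|(1-Q)\Phi\|^2$, which we have already estimated. This gives the required upper bounds on $\varepsilon_{\rm det}$.

*No detector does better.* Suppose $T$ has error at most $\eta$ on a state $\psi$ with $\langle H\rangle\le E$, where $\eta>0$ is exponentially small in $\Lambda$. Put

$$\Gamma=Q1_{B^c}Q,\qquad\delta=\Lambda^{16}\eta .$$

Split $\psi=\psi_1+\psi_2$ according to the spectral subspaces $\Gamma\le\delta$ and $\Gamma>\delta$. The function $g=1_{B^c}\Gamma^{-1}\psi_2$ is supported outside $B$ and satisfies

$$Qg=\psi_2,\qquad\|g\|^2=\langle\psi_2|\Gamma^{-1}|\psi_2\rangle\le1/\delta .$$

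The even operator $T^{1/2}$ commutes with $\hat\Psi^\dagger(g)$. Following the Reeh–Schlieder argument of Falcone and Conti (fn 6), we obtain

$$\sqrt{1-\eta}\le\|T^{1/2}\psi\|\le\|\psi_1\|+\|g\|\,\|T^{1/2}\Omega\|\le\|\psi_1\|+\Lambda^{-8}.$$

Thus $\|\psi_2\|=O(\Lambda^{-4})$. The unit vector $\psi_1/\|\psi_1\|$ has leak at most $\delta$. Its mean of $\min(H,2E)$ differs from that of $\psi$ by $O(E\Lambda^{-4})=o(1/\Lambda)$, so it satisfies (4).

Sections IVd and Va now bound $\delta$ from below. The factor $\Lambda^{16}$ is absorbed in the error terms of (2) and (3). This proves Theorem 3. ∎

## VII: Conclusion

Return to the detector at the slit. If it leaves the particle with mean energy at most $E$, an immediate repetition contradicts its report with probability at least $\varepsilon(B,E)$. No choice of spin, of measuring procedure or of causal position observable improves on (2) and (3).

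These bounds also tell us how accurate collapse can be. Cutting a Dirac wavefunction off at the boundary of $B$ and renormalizing it moves it by a trace distance equal to the square root of its leak. For the states constructed here, the cut therefore changes every later probability by at most

$$\exp\Big[-\tfrac{\pi}{2}N+\tfrac{\pi}{2}a_1N^{1/3}+o(N^{1/3})\Big]\qquad\text{or}\qquad\exp\big[-\pi md+o(m)\big],$$

in the two regimes respectively. No pure state of the allowed energy can be cut with asymptotically smaller error.

As $E$ decreases to $m$, the leading exponent in Theorem 1 tends to $2\pi mR$. This is $\pi$ times the Compton exponent of Barat and Kimball. There is no conflict, because their result concerns the far tail of one fixed state, while the optimal state here depends on the region.

The theorems are asymptotic and concern free particles. The relativistic law (2) is proved for balls, and its error term is not claimed to be uniform as $E\to m$. The results measure the error of discarding the tails around a detector. They do not address the discarding of the branch at the other slit, and they depend neither on an interpretation of quantum mechanics nor on Rizzi's interferometer example.
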